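\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\title[Wide simplices in convex bodies]{Wide simplices in convex bodies of given minimal width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A problem of Gritzmann and Lassak asks how wide a polytope with $N$ vertices can be found inside every $n$-dimensional convex body of minimal width one. For simplices the known lower bound is $1/n$, whereas the ball allows nothing better than the order $1/\sqrt n$. We close this gap: every such body contains a simplex of minimal width at least $c/\sqrt n$. This determines the order of the Gritzmann--Lassak constant for all $n$ and $N$. Along the way, we show that every isotropic convex body contains a simplex whose edges from one vertex are almost orthogonal and have length of order $\sqrt n$.
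\end{abstract}

\maketitle

\section{Introduction}

Which simple figures must fit inside a convex set that is thin in no direction? The question is as old as P\'al's solution of the convex Kakeya problem \cite{pal}, which starts from the fact that a planar convex set of minimal width $1$ contains a disk of radius $1/3$. Shortly afterwards, Steinhagen \cite{ste} treated balls in every dimension. If $K\subset\R^n$ is a convex body (a compact convex set with interior points) and $\omega(K)$ is its \emph{minimal width}, namely the least width of a slab containing it, then $K$ contains a ball of radius $\omega(K)/(2\sqrt{n+1})$. The regular simplex shows that the order of this radius cannot be improved.

In 1989 Gritzmann and Lassak \cite{gl} raised the corresponding question for polytopes. For $n\geq 2$ and $N\geq n+1$ set
\[
\Lambda_N(K):=\sup\left\{\frac{\omega(P)}{\omega(K)}\ :\ P\subset K \text{ polytope with at most $N$ vertices}\right\},
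\]
and let $\Lambda(n,N)$ be the infimum of $\Lambda_N(K)$ over all convex bodies $K\subset\R^n$. Their problem is to find $\Lambda(n,N)$; the planar case is also listed in \cite[p.~452]{bmp}. They showed that the Euclidean ball is the worst case among \emph{centrally symmetric} bodies. The widest simplex in a ball is the regular one \cite{ale}, and it retains a fraction of order $1/\sqrt n$ of the width. For general bodies, on the other hand, the bound given in \cite{gl} is
\begin{equation}\label{old}
\Lambda(n,n+1)\geq \frac1n .
\end{equation}
Lassak \cite{las} later reached the order of the ball by doubling the number of vertices: $\Lambda(n,2n)\geq 1/\sqrt n$. With $(1+\epsilon)n$ vertices, a bound of order $\epsilon/\sqrt n$ can be extracted from spectral sparsification (see \cite{bra}), but it degenerates when $N=n+o(n)$. For simplices we know of no improvement on the order in \eqref{old}. The two natural constructions both stop there. A regular simplex placed in Steinhagen's ball loses a factor $\sqrt n$ twice, and the simplex of maximal volume in $K$ may have width as small as $8\omega(K)/n$ (see Proposition~\ref{prop-maxvol}).

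Our first result says that, up to an absolute constant, no symmetry and no additional vertex is needed. It follows from a stronger statement on the least singular value of the matrix of the edges.

\begin{theorem}[Wide simplices]\label{teo1}
There is an absolute constant $c_1>0$ such that every convex body $K\subset\R^n$ contains points $v_0,\dots,v_n$ with
\begin{equation}\label{eq-teo1}
\sum_{i=1}^n\ip{v_i-v_0}{u}^2\geq c_1^2\,\omega^2(K)\,|u|^2\qquad\text{for all }u\in\R^n.
\end{equation}
In particular, the simplex $S=\conv\{v_0,\dots,v_n\}\subset K$ satisfies
\[
\omega(S)\geq \frac{c_1}{\sqrt n}\,\omega(K).
\]
\end{theorem}

The second result combines Theorem~\ref{teo1} with known arguments for large $N$, and solves the problem up to a constant factor in the whole range of the parameters. We write $B$ for the Euclidean unit ball and
\begin{equation}\label{phi}
\varphi(n,N):=\min\left\{1,\sqrt{\frac{\log(1+N/n)}{n}}\right\}.
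\end{equation}

\begin{theorem}[Order of the Gritzmann--Lassak constant]\label{teo2}
There is an absolute constant $c_2>0$ such that, for all $n\geq2$ and $N\geq n+1$,
\[
c_2\,\varphi(n,N)\leq\Lambda(n,N)\leq\Lambda_N(B)\leq 7\,\varphi(n,N).
\]
\end{theorem}

The third result does not involve the width, and it is the main step towards the other two. Recall that a random vector is \emph{log-concave} if it has a log-concave density, and \emph{isotropic} if it has mean zero and identity covariance. We denote by $(x_1|\cdots|x_n)$ the matrix with columns $x_i$ and by $\|\cdot\|$ the operator norm.

\begin{theorem}[Almost orthogonal edges in isotropic position]\label{teo3}
For every $\epsilon\in(0,1)$ there is $c_3(\epsilon)>0$, independent of $n$, with the following property. If an isotropic log-concave random vector takes its values in a convex body $K\subset\R^n$, then there are $v_0,\dots,v_n\in K$, an orthogonal matrix $O$ and a number $\rho\geq c_3(\epsilon)\sqrt n$ such that
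\[
\big\|(v_1-v_0|\cdots|v_n-v_0)-\rho\,O\big\|\leq\epsilon\rho .
\]
\end{theorem}

Galicer, Merzbacher and Pinasco \cite{gmp} found simplices of the optimal volume order in isotropic bodies. This amounts to bounding the product of the singular values of the edge matrix, while Theorem~\ref{teo3} bounds each of them. Also close to Theorem~\ref{teo3} are the comparisons between Gaussian and log-concave vectors due to Bizeul and Klartag \cite{bk} and to Bizeul \cite{biz}. They allow one to fit a random orthonormal basis in an isotropic body at the price of a logarithmic factor, which for a typical basis is necessary already in the cube. We avoid this loss by fitting the basis only approximately, with an error that is small in operator norm. A comparison with an additive error, similar in spirit to Proposition~\ref{prop-gauss} below, appears in the recent preprint \cite{har}. None of these results enters our proofs, whose only deep ingredient is the slicing theorem of Klartag and Lehec \cite{kl}.

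\begin{remark}[Optimality and size of the constants]
The dependence on $n$ is optimal in all three theorems. If $a$ is the constant of the slicing theorem in the form of Theorem~\ref{slicing}, one can take
\[
c_1=\frac{a^2}{144000},\qquad c_2=\frac{c_1}{2},\qquad c_3(1/2)=\frac{a^2}{9000}.
\]
The sharp entropy bound announced in \cite{oai} corresponds to $a=\sqrt{e/(2\pi)}$ and gives $c_1=3\cdot10^{-6}$. Thus Theorem~\ref{teo1} improves on \eqref{old} only in high dimension, and we do not determine any exact value of $\Lambda(n,N)$. Notice also that the points $v_i$ need not be extreme points of $K$.
\end{remark}

Here is the plan of the paper. Section~\ref{sec-prel} collects the tools on matrices and log-concave vectors. In Section~\ref{sec-cov} we turn the width constraint into a lower bound for the covariance of a log-concave measure on $K$. Section~\ref{sec-iso} is devoted to isotropic vectors and contains the proof of Theorem~\ref{teo3}. The two parts are combined in Section~\ref{sec-proofs} to prove Theorem~\ref{teo1} and the lower bound in Theorem~\ref{teo2}. The upper bound and the other examples are in Section~\ref{sec-sharp}.

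\section{Estimates for matrices and log-concave vectors}\label{sec-prel}

Let $h_K(u):=\max_{x\in K}\ip xu$ be the support function of $K$. The width of $K$ in a unit direction $u$ is $h_K(u)+h_K(-u)=h_{K-K}(u)$, so that
\begin{equation}\label{diff}
\omega(K)=\max\{r\geq0\ :\ rB\subset K-K\}.
\end{equation}
For symmetric matrices, $A\succeq A'$ means that $A-A'$ is positive semidefinite. Given an $n\times n$ matrix $\Xi=(\xi_1|\cdots|\xi_n)$ and $J\subset\{1,\dots,n\}$, we call $\Xi_J$ the matrix obtained by setting to zero the columns outside $J$. We also use the norm
\[
\|\Xi\|_{\infty\to2}:=\max_{y\in[-1,1]^n}|\Xi y|=\max_{|u|=1}\sum_{i=1}^n|\ip{\xi_i}{u}| .
\]

The letter $G$ always stands for a standard Gaussian vector in $\R^n$, and $\gamma$ for its law. The vectors $G_1,\dots,G_n$ are independent copies of $G$, and $\Gamma:=(G_1|\cdots|G_n)$. A random vector $Y$ with density $f$ has entropy $\Ent(Y):=-\int f\log f$, and $H:=\frac12\log(2\pi e)$ is the entropy of a standard Gaussian variable. We shall use freely that marginals, affine images and sums of independent log-concave vectors are log-concave, and that the unit sphere of $\R^k$ has a $1/2$-net with at most $5^k$ points.

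The following form of the slicing theorem is stated in the introduction of \cite{kl}. Its proof builds on a bound of Guan \cite{guan}, and the passage from convex bodies to measures is due to Ball \cite{ball} and Klartag \cite{kla}.

\begin{theorem}[Klartag--Lehec]\label{slicing}
There is an absolute constant $a\in(0,1]$ such that, for every $m\geq1$ and every isotropic log-concave vector $Y$ in $\R^m$,
\[
\Ent(Y)\geq m\,(H+\log a).
\]
\end{theorem}

We need it through a coupling with a Gaussian vector. The construction is the triangular one of Rosenblatt \cite{ros} and Knothe \cite{kno}, and the entropy computation is the one behind Talagrand's transport inequality \cite{tal}.

\begin{lemma}[Triangular coupling]\label{lem-knothe}
Let $X$ be a bounded isotropic log-concave vector in $\R^n$ and let $u_1,\dots,u_n$ be an orthonormal basis. Then there is a standard Gaussian vector $G$, defined on the same probability space, such that
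\[
\sum_{k=1}^m\E\big[\ip X{u_k}\ip G{u_k}\big]\geq a\,m\qquad\text{for }m=1,\dots,n.
\]
\end{lemma}
\begin{proof}
Consider first a bounded real random variable $Y$ with log-concave density $f$ and distribution function $F$. Let $\Phi$ be the standard Gaussian distribution function. Then $Z:=\Phi^{-1}(F(Y))$ is standard Gaussian and $Y=T(Z)$, where $T:=F^{-1}\circ\Phi$ is bounded, increasing and of class $C^1$. From $f(T)\,T'=\Phi'$ we get $\E\log T'(Z)=\Ent(Y)-H$. Integration by parts and Jensen's inequality give
\begin{equation}\label{oned}
\E[YZ]=\E\,T'(Z)\geq\exp(\Ent(Y)-H).
\end{equation}

Now put $X_k:=\ip X{u_k}$. The conditional law of $X_k$ given $X_1,\dots,X_{k-1}$ is log-concave. Call $F_k$ its distribution function and $H_k$ its entropy; both depend on $X_1,\dots,X_{k-1}$. The variable $Z_k:=\Phi^{-1}(F_k(X_k))$ is standard Gaussian and independent of $X_1,\dots,X_{k-1}$, hence of $Z_1,\dots,Z_{k-1}$. Thus $G:=\sum_kZ_ku_k$ is a standard Gaussian vector. Applying \eqref{oned} conditionally, and then Jensen's inequality, we find
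\[
\frac1m\sum_{k=1}^m\E[X_kZ_k]\geq\frac1m\sum_{k=1}^m\E\,e^{H_k-H}\geq\exp\Big(\frac1m\sum_{k=1}^m\E H_k-H\Big).
\]
By the chain rule, $\sum_{k\leq m}\E H_k$ is the entropy of $(X_1,\dots,X_m)$. This vector is isotropic and log-concave, so Theorem~\ref{slicing} bounds the last expression from below by $a$.
\end{proof}

The next lemma is the standard fact that Gaussian noise damps the nonlinear part of a function faster than its linear part. It is used in the same way in the theory of $K$-convexity, see \cite[Chapter 2]{pis2}.

\begin{lemma}[Gaussian noise]\label{lem-noise}
For an $n\times n$ matrix $R$ with $\|R\|\leq1$, set
\[
Q_R\psi(g):=\E\,\psi\big(Rg+(I-RR^T)^{1/2}G\big).
\]
If $\psi\in L^2(\gamma)$ is orthogonal to all affine functions, then $Q_R\psi$ has mean zero and $\|Q_R\psi\|_{L^2(\gamma)}\leq\|R\|^2\,\|\psi\|_{L^2(\gamma)}$.
\end{lemma}
\begin{proof}
Write $R=UDW^T$ with $U,W$ orthogonal and $D=\mathrm{diag}(d_1,\dots,d_n)$, where $0\leq d_j\leq\|R\|$. Then $Q_R\psi(g)=Q_D(\psi\circ U)(W^Tg)$, so we may assume $R=D$. By Mehler's formula, $Q_D$ multiplies the Hermite polynomial of multi-index $\alpha$ by $d_1^{\alpha_1}\cdots d_n^{\alpha_n}$. Only multi-indices with $|\alpha|\geq2$ occur in the expansion of $\psi$.
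\end{proof}

We pass to matrices. The first estimate shows that a bound on the covariance of the columns controls the operator norm once a few columns are discarded. This use of Pietsch factorization goes back to Bourgain and Tzafriri \cite{bt}; see also \cite{tro}.

\begin{lemma}[Most columns]\label{lem-most}
Let $\delta\in(0,1)$. For every $n\times n$ matrix $\Xi$ there is a set $J$ with $\#J<\delta n$ such that
\begin{equation}\label{pietsch}
\|\Xi_{J^c}\|\leq\sqrt{\frac{\pi}{2\delta n}}\;\|\Xi\|_{\infty\to2}.
\end{equation}
Moreover, if the columns $\xi_i$ of $\Xi$ are independent and $\E\ip{\xi_i}u^2\leq\eta^2|u|^2$ for all $i$ and $u$, then
\begin{equation}\label{inftwo}
\E\|\Xi\|_{\infty\to2}\leq3\eta n .
\end{equation}
\end{lemma}
\begin{proof}
By the little Grothendieck theorem \cite[Chapter 5]{pis1}, there are weights $d_i\geq0$ with $\sum_id_i=1$ such that
\[
|\Xi y|^2\leq\frac\pi2\,\|\Xi\|_{\infty\to2}^2\sum_{i=1}^nd_iy_i^2\qquad\text{for all }y\in\R^n.
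\]
The set $J:=\{i:d_i>1/(\delta n)\}$ has fewer than $\delta n$ elements and satisfies \eqref{pietsch}.

For \eqref{inftwo}, note that $\sum_i\E|\ip{\xi_i}u|\leq\eta n$ when $|u|=1$. Let $\varepsilon_i$ be independent random signs. Symmetrization and the contraction principle \cite[Chapter 11]{blm} give
\[
\E\|\Xi\|_{\infty\to2}-\eta n\leq2\,\E\max_{|u|=1}\sum_i\varepsilon_i|\ip{\xi_i}u|\leq2\,\E\Big|\sum_i\varepsilon_i\xi_i\Big|.
\]
The last term is at most $2(\sum_i\E|\xi_i|^2)^{1/2}\leq2\eta n$.
\end{proof}

The second estimate will take care of the discarded columns. It assumes nothing on the covariance except a bound on its trace, but it requires a Lipschitz condition.

\begin{lemma}[Few columns]\label{lem-few}
Let $\zeta\colon\R^n\to\R^n$ be $1$-Lipschitz, with $\E\zeta(G)=0$ and $\E|\zeta(G)|^2\leq\eta^2n$. Let $\Upsilon:=(\zeta(G_1)|\cdots|\zeta(G_n))$. Then, for every $\delta\in(0,1)$,
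\[
\E\max_{\#J\leq\delta n}\|\Upsilon_J\|\leq2\sqrt n\,\Big(\eta+\sqrt{2\delta\log(5e/\delta)}\Big).
\]
\end{lemma}
\begin{proof}
We may assume $s:=\lfloor\delta n\rfloor\geq1$ and consider only sets with $\#J=s$. For each of them choose a $1/2$-net of the unit sphere of $\R^J$, and let $\mathcal Y$ be the union of these nets. Then
\[
\max_J\|\Upsilon_J\|\leq2\max_{y\in\mathcal Y}|\Upsilon y|,\qquad\#\mathcal Y\leq\Big(\frac{5en}s\Big)^s\leq\Big(\frac{5e}\delta\Big)^{\delta n}.
\]
Fix a unit vector $y$. The columns of $\Upsilon$ are independent and centered, so $\E|\Upsilon y|\leq\eta\sqrt n$. By the Cauchy--Schwarz inequality, $|\Upsilon y|=|\sum_iy_i\zeta(G_i)|$ is a $1$-Lipschitz function of $\Gamma\in\R^{n^2}$. Gaussian concentration \cite[Theorem 5.5]{blm} then yields
\[
\E\exp\big(\tau(|\Upsilon y|-\E|\Upsilon y|)\big)\leq e^{\tau^2/2}\qquad\text{for all }\tau\in\R.
\]
Summing over $y\in\mathcal Y$ and optimizing in $\tau$, we obtain $\E\max_{y\in\mathcal Y}|\Upsilon y|\leq\eta\sqrt n+\sqrt{2\log\#\mathcal Y}$.
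\end{proof}

Finally, we recall the classical comparison between Gaussian and orthogonal matrices, see \cite{mp}.

\begin{lemma}[From Gaussian to orthogonal matrices]\label{lem-polar}
Let $\mathcal D$ be a convex Lipschitz function on $n\times n$ matrices. Then there are $\kappa\geq1/\sqrt3$ and an orthogonal matrix $O$ such that $\mathcal D(\kappa\sqrt n\,O)\leq\E\mathcal D(\Gamma)$.
\end{lemma}
\begin{proof}
Write $\Gamma=UP$ with $U$ orthogonal and $P=(\Gamma^T\Gamma)^{1/2}$. The law of $\Gamma$ is invariant under orthogonal transformations on the left, so $U$ and $P$ are independent. It is also invariant on the right, so $\E P=\kappa\sqrt n\,I$ for some $\kappa>0$. Jensen's inequality gives $\E\mathcal D(\kappa\sqrt n\,U)\leq\E\mathcal D(\Gamma)$, and we take as $O$ a suitable value of $U$.

To bound $\kappa$, we use $\E\Tr P^2=n^2$ and $\E\Tr P^4=n^2(2n+1)\leq3n^3$. By H\"older's inequality,
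\[
n^2\leq(\E\Tr P)^{2/3}(\E\Tr P^4)^{1/3}\leq3^{1/3}\kappa^{2/3}n^2.\qedhere
\]
\end{proof}

\section{From the minimal width to the covariance}\label{sec-cov}

In this section the width constraint is used for the first time. The uniform measure on $K$ is not adequate for our purposes: along the axis of a cone of height $\omega$ its variance is only of order $\omega^2/n^2$. We recover the missing factor $n$ with exponential tilts, a device introduced in the study of the slicing problem by Klartag \cite{kla}. Since the width only sees the sum $h_K(\theta)+h_K(-\theta)$, we tilt in two opposite directions at once.

\begin{proposition}\label{prop-cov}
For every convex body $K\subset\R^n$ there is a log-concave random vector $X$, with values in $K$, such that
\[
\Cov(X)\succeq\frac{\omega^2(K)}{64\,n}\,I .
\]
\end{proposition}
\begin{proof}
Let $\omega=\omega(K)$. For $\theta\in\R^n$ let $X_\theta$ have density proportional to $e^{\ip\theta x}$ on $K$, and put
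\[
L(\theta):=\log\Big(\frac1{\vol(K)}\int_Ke^{\ip\theta x}\,dx\Big),\qquad\Psi(\theta):=L(\theta)+L(-\theta).
\]
The function $L$ is smooth and convex, with $L(0)=0$ and $\nabla^2L(\theta)=\Cov(X_\theta)$. In particular $\Psi\geq0$.

Choose $x_0\in K$ with $\ip\theta{x_0}=h_K(\theta)$. Restricting the integral to the subset $(x_0+K)/2$ of $K$, we get
\[
L(\theta)\geq\tfrac12h_K(\theta)-n\log2+L(\theta/2).
\]
We add the same inequality for $-\theta$ and use $\Psi(\theta/2)\geq0$ to obtain
\[
\Psi(\theta)\geq\tfrac12\,\omega|\theta|-2n\log2 .
\]
On the sphere $|\theta|=8n/\omega$ the right-hand side is larger than $2n$. Therefore the function
\[
\theta\longmapsto\Psi(\theta)-\frac{\omega^2}{32\,n}|\theta|^2
\]
is positive on this sphere, while it vanishes at the origin. Its minimum over the corresponding ball is thus attained at an interior point $\theta_0$, where its Hessian is positive semidefinite:
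\[
\Cov(X_{\theta_0})+\Cov(X_{-\theta_0})=\nabla^2\Psi(\theta_0)\succeq\frac{\omega^2}{16\,n}\,I .
\]
Take $X_{\theta_0}$ and $X_{-\theta_0}$ independent. Their midpoint $X$ is log-concave, lies in $K$, and has the required covariance.
\end{proof}

\section{Intermezzo: almost orthogonal edges in isotropic position}\label{sec-iso}

The proof of Theorem~\ref{teo3} has two parts. We first show that a standard Gaussian vector can be moved into a fixed dilate of $K$ by a displacement whose variance is small \emph{in every direction}. We then do the same for a whole Gaussian matrix, with a displacement of small operator norm.

\begin{proposition}\label{prop-gauss}
Let $X$ be an isotropic log-concave vector with values in a convex body $K\subset\R^n$. Let $\eta\in(0,1)$ and $t:=a^2\eta$. Then there is a measurable map $p\colon\R^n\to t^{-1}K$ such that $\xi(g):=p(g)-g$ satisfies
\begin{equation}\label{xi}
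\E\,\xi(G)=0,\qquad\E\ip{\xi(G)}u^2\leq\eta^2|u|^2\quad\text{for all }u\in\R^n.
\end{equation}
\end{proposition}
\begin{proof}
\emph{(A map with a large linear part).} Let $\mathcal F$ be the set of measurable maps $f\colon\R^n\to K$ such that $\E f(G)=0$ and $\E\ip{f(G)}u^2\leq|u|^2$ for all $u$. It is convex, closed and bounded in $L^2(\gamma;\R^n)$, hence weakly compact. Consequently the matrices
\[
M_f:=\E\big[f(G)\,G^T\big],\qquad f\in\mathcal F,
\]
form a compact convex set.

Let $A\succeq0$ have trace $1$, and write $A=\sum_k\alpha_ku_ku_k^T$ in an orthonormal basis, with $\alpha_1\geq\dots\geq\alpha_n\geq\alpha_{n+1}:=0$. Take the coupling $(X,G)$ given by Lemma~\ref{lem-knothe} for this basis. By Jensen's inequality, the map $f(g):=\E[X\mid G=g]$ belongs to $\mathcal F$. Summation by parts gives
\begin{align*}
\Tr(AM_f)&=\sum_{m=1}^n(\alpha_m-\alpha_{m+1})\sum_{k=1}^m\E\big[\ip X{u_k}\ip G{u_k}\big]\\
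&\geq a\sum_{m=1}^nm(\alpha_m-\alpha_{m+1})=a .
\end{align*}
By von Neumann's minimax theorem, a single $f\in\mathcal F$ satisfies $\Tr(AM_f)\geq a$ for all such $A$. We fix this $f$ and write $M=M_f$. Matrices $A$ of rank one give $\ip{Mu}u\geq a|u|^2$ for all $u$. Hence $M$ is invertible and $\|M^{-1}\|\leq1/a$.

\smallskip
\emph{(Damping of the nonlinear part).} Write $f(g)=Mg+r(g)$. For every $u$, the function $\ip ru$ is the orthogonal projection of $\ip fu$ onto the complement of the affine functions in $L^2(\gamma)$. Its norm is therefore at most $|u|$.

Let $R:=tM^{-1}$, so that $\|R\|\leq a\eta<1$, and apply $Q_R$ to each coordinate of $f$. The map $Q_Rf$ takes values in $K$, being an average of points of $K$. Moreover,
\[
Q_Rf(g)=MRg+Q_Rr(g)=tg+Q_Rr(g).
\]
By Lemma~\ref{lem-noise}, the function $\ip{Q_Rr}u$ has mean zero and its norm in $L^2(\gamma)$ is at most $a^2\eta^2|u|=t\eta|u|$. The map $p:=t^{-1}Q_Rf$ thus satisfies \eqref{xi}.
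\end{proof}

Condition \eqref{xi} alone does not control the operator norm of the matrix with columns $\xi(G_i)$, since a few of them may be long. For those columns we replace $p$ with the nearest-point projection. Its error may have a large variance in some directions, but it is Lipschitz. For $\eta,\delta\in(0,1)$ set
\[
\Theta(\eta,\delta):=\frac{4\eta}{\sqrt\delta}+2\eta+2\sqrt{2\delta\log(5e/\delta)} .
\]

\begin{proposition}\label{prop-matrix}
Let $C\subset\R^n$ be a convex body and let $p\colon\R^n\to C$ be a measurable map such that $\xi(g)=p(g)-g$ satisfies \eqref{xi}. Then, for every $\delta\in(0,1)$, there are $w_0,\dots,w_n\in C$, an orthogonal matrix $O$ and $\kappa\geq1/\sqrt3$ such that
\[
\big\|2(w_1-w_0|\cdots|w_n-w_0)-\kappa\sqrt n\,O\big\|\leq\Theta(\eta,\delta)\sqrt n .
\]
\end{proposition}
\begin{proof}
Observe that $0=\E p(G)\in C$. Let $q(g)$ be the point of $C$ nearest to $g$, and define
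\[
z:=\E q(G)\in C,\qquad\zeta(g):=q(g)-g-z,\qquad w_0:=z/2\in C.
\]
The map $g\mapsto g-q(g)$ is $1$-Lipschitz because $C$ is convex, and so is $\zeta$. Furthermore $\E\zeta(G)=0$ and, since $p(G)\in C$,
\[
\E|\zeta(G)|^2\leq\E|q(G)-G|^2\leq\E|\xi(G)|^2\leq\eta^2n .
\]
Hence $\zeta$ satisfies the assumptions of Lemma~\ref{lem-few}.

For an $n\times n$ matrix $Y$ let
\[
\mathcal D(Y):=\min\big\{\|2(w_1-w_0|\cdots|w_n-w_0)-Y\|\ :\ w_1,\dots,w_n\in C\big\}.
\]
This is the distance from a compact convex set of matrices, so it is convex and Lipschitz. In view of Lemma~\ref{lem-polar}, it is enough to prove that
\begin{equation}\label{goal}
\E\mathcal D(\Gamma)\leq\Theta(\eta,\delta)\sqrt n .
\end{equation}

Let $\Xi$ and $\Upsilon$ be the matrices with columns $\xi(G_i)$ and $\zeta(G_i)$, respectively. Given a realization of $\Gamma$, let $J$ be the set that Lemma~\ref{lem-most} associates with $\Xi$, and choose
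\[
w_i:=\frac{p(G_i)+z}2\quad\text{if }i\notin J,\qquad w_i:=\frac{q(G_i)}2\quad\text{if }i\in J.
\]
These are midpoints of points of $C$, so they belong to $C$. The vector $2(w_i-w_0)-G_i$ equals $\xi(G_i)$ for $i\notin J$, and $\zeta(G_i)$ for $i\in J$. By \eqref{pietsch},
\[
\mathcal D(\Gamma)\leq\|\Xi_{J^c}+\Upsilon_J\|\leq\sqrt{\frac\pi{2\delta n}}\;\|\Xi\|_{\infty\to2}+\max_{\#J'\leq\delta n}\|\Upsilon_{J'}\| .
\]
We take expectations and use \eqref{inftwo} and Lemma~\ref{lem-few}. Since $3\sqrt{\pi/2}<4$, this gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo3}]
Given $\epsilon$, choose first $\delta$ and then $\eta$ so small that $\sqrt3\,\Theta(\eta,\delta)\leq\epsilon$. This choice does not depend on $n$. Let $t=a^2\eta$. By Proposition~\ref{prop-gauss}, we can apply Proposition~\ref{prop-matrix} to $C=t^{-1}K$. The points $v_i:=tw_i$ lie in $K$, and for $\rho:=t\kappa\sqrt n/2$ we have
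\[
\big\|(v_1-v_0|\cdots|v_n-v_0)-\rho\,O\big\|\leq\frac{\Theta(\eta,\delta)}\kappa\,\rho\leq\epsilon\rho .
\]
Finally, $\rho\geq c_3(\epsilon)\sqrt n$ with $c_3(\epsilon):=a^2\eta/(2\sqrt3)$.
\end{proof}

\begin{remark}\label{rmk-c3}
For $\delta=10^{-4}$ and $\eta=1/2500$ one finds $\Theta(\eta,\delta)<0.26<1/(2\sqrt3)$. These values are therefore admissible for $\epsilon=1/2$, and we may take $c_3(1/2)=a^2/9000$.
\end{remark}

\section{Proofs of the lower bounds for the width}\label{sec-proofs}

It remains to apply Theorem~\ref{teo3} to the measure constructed in Section~\ref{sec-cov}, after the affine change of variables that makes it isotropic.

\begin{proof}[Proof of Theorem~\ref{teo1}]
Let $X$ be given by Proposition~\ref{prop-cov}, with mean $\bar x$ and covariance $\Sigma$. The vector $\Sigma^{-1/2}(X-\bar x)$ is isotropic and log-concave, with values in $\widetilde K:=\Sigma^{-1/2}(K-\bar x)$. Theorem~\ref{teo3} with $\epsilon=1/2$ provides $\tilde v_0,\dots,\tilde v_n\in\widetilde K$ whose edge matrix $\widetilde V:=(\tilde v_1-\tilde v_0|\cdots|\tilde v_n-\tilde v_0)$ satisfies
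\[
|\widetilde V^Ty|\geq\frac\rho2\,|y|\geq\frac{c_3(1/2)}2\sqrt n\,|y|\qquad\text{for all }y\in\R^n.
\]
The points $v_i:=\bar x+\Sigma^{1/2}\tilde v_i$ belong to $K$, and their edge matrix is $V=\Sigma^{1/2}\widetilde V$. Since $|\Sigma^{1/2}u|\geq\omega(K)|u|/(8\sqrt n)$, we obtain
\[
|V^Tu|=|\widetilde V^T\Sigma^{1/2}u|\geq\frac{c_3(1/2)}{16}\,\omega(K)\,|u| .
\]
This is \eqref{eq-teo1} with $c_1=c_3(1/2)/16$. The width of $S$ in a unit direction $u$ is at least $\max_i|\ip{v_i-v_0}u|\geq|V^Tu|/\sqrt n$, and the last assertion follows.
\end{proof}

When many vertices are available we use the construction of Lassak \cite{las}, namely the convex hull of chords of $K$ in well-distributed directions.

\begin{proof}[Proof of the lower bound in Theorem~\ref{teo2}]
Write $\varphi=\varphi(n,N)$, as in \eqref{phi}.

\smallskip
\emph{(Few vertices).} If $N<20n$, then $\varphi\leq2/\sqrt n$. Theorem~\ref{teo1} gives $\Lambda(n,N)\geq c_1\varphi/2$.

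\smallskip
\emph{(Many vertices).} If $N\geq20n$, let $j:=\lfloor\log_5(N/(4n))\rfloor\geq1$ and $k:=\min\{j,n\}$. From $1+N/n\leq21\cdot5^j\leq105^j$ we get $\log(1+N/n)\leq5j$, hence $k\geq n\varphi^2/5$.

Split $\R^n$ into $m:=\lceil n/k\rceil\leq2n/k$ mutually orthogonal subspaces of dimension at most $k$, and choose a $1/2$-net in the unit sphere of each of them. Altogether we obtain at most $m5^k\leq N/2$ unit vectors $\theta$. Every unit vector $u$ has a projection of length at least $1/\sqrt m$ on one of the subspaces. Therefore $\ip\theta u\geq1/(2\sqrt m)$ for one of the vectors $\theta$.

By \eqref{diff}, for each $\theta$ there are two points of $K$ whose difference is $\omega(K)\theta$. The convex hull $P$ of all these points has at most $N$ vertices, and
\[
\frac{\omega(P)}{\omega(K)}\geq\frac1{2\sqrt m}\geq\sqrt{\frac k{8n}}\geq\frac\varphi7 .
\]
In both cases the bound holds with $c_2=c_1/2$.
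\end{proof}

\section{Sharpness of the orders}\label{sec-sharp}

The Euclidean ball shows that none of our estimates can be improved by more than a constant factor. We start with the upper bound in Theorem~\ref{teo2}. It is a known consequence of the volume estimates in \cite{bf,cp,glu}, and we include the short argument of \cite{glu}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{teo2}]
Let $P=\conv\{x_1,\dots,x_N\}\subset B$, and assume that $r:=\omega(P)/\omega(B)=\omega(P)/2$ is positive. Then $\max_j|\ip{x_j}y|\geq r|y|$ for all $y$. Hence, for every $\tau>0$,
\[
W:=\big\{y\in\R^n\ :\ |\ip{x_j}y|\leq\tau\text{ for all }j\big\}\subset\frac\tau r\,B .
\]
Choose $\tau^2=2\log(1+N/n)$. By \v Sid\'ak's inequality \cite{sid}, the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Thus
\[
\gamma(W)\geq\big(1-e^{-\tau^2/2}\big)^N=(1+n/N)^{-N}\geq e^{-n}.
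\]
On the other hand, $\vol(B)\leq(2\pi e/n)^{n/2}$ implies $\gamma(W)\leq\big(\tau\sqrt e/(r\sqrt n)\big)^n$. It follows that $r\leq e^{3/2}\tau/\sqrt n$. Since $\sqrt2\,e^{3/2}<7$ and $r\leq1$, we conclude that $r\leq7\varphi(n,N)$.
\end{proof}

For $N=n+1$ this proves that the factor $1/\sqrt n$ in Theorem~\ref{teo1} is optimal. The order in Proposition~\ref{prop-cov} is optimal because a random vector in $B$ has a covariance of trace at most $1$. As for Theorem~\ref{teo3}, the uniform measure on $\sqrt{n+2}\,B$ is isotropic, and for this body necessarily $(1-\epsilon)\rho\leq2\sqrt{n+2}$.

We close with the example mentioned in the Introduction. If $S$ is a simplex of maximal volume in $K$, then $K$ is contained in a translate of $-nS$, which proves \eqref{old}. This choice of $S$ cannot lead to Theorem~\ref{teo1}.

\begin{proposition}\label{prop-maxvol}
For every $n\geq2$ there is a convex body $K\subset\R^n$ whose simplex of maximal volume $S$ is unique and satisfies $\omega(S)\leq8\,\omega(K)/n$.
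\end{proposition}
\begin{proof}
Let $S_0=\conv\{x_0,\dots,x_n\}$ be a simplex with centroid at the origin. Put $k:=\lfloor(n+1)/2\rfloor\geq n/2$ and
\[
d:=\frac12\sum_{j=0}^{k-1}(x_{2j}-x_{2j+1}),\qquad K_0:=\conv(S_0\cup\{d\}).
\]
After a dilation we may assume $|d|=1$.

All barycentric coordinates of $d$ have modulus at most $\frac12+\frac1{n+1}<1$. Replacing a vertex of $S_0$ with $d$ therefore strictly decreases the volume. The signed volume is affine in each vertex, so for a simplex in $K_0$ it is a convex combination of signed volumes of $(n+1)$-tuples taken from $\{x_0,\dots,x_n,d\}$. In a simplex of maximal volume, every tuple with positive weight must be an ordering of $x_0,\dots,x_n$. Two orderings cannot differ in just one position, so only one tuple occurs. Hence $S_0$ is the only simplex of maximal volume in $K_0$.

If $sd\in S_0-S_0$ with $s>0$, comparing barycentric coordinates gives $sk\leq2$, so $s\leq4/n$. On the other hand, $K_0-K_0$ contains the segment $[-d,d]$ and a ball $\sigma B$ with $\sigma>0$. By convexity it contains $\frac12[-d,d]+\frac\sigma2(B\cap d^\perp)$.

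Let $T$ be the linear map that fixes $d$ and multiplies $d^\perp$ by $1/\sigma$, and set $K:=TK_0$ and $S:=TS_0$. Then $S$ is the only simplex of maximal volume in $K$, and $K-K\supset\frac12B$. Moreover, $sd\in S-S$ still forces $s\leq4/n$. By \eqref{diff}, we have $\omega(K)\geq1/2$ and $\omega(S)\leq4/n$.
\end{proof}

\end{document}
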